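\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Rational convexity of Lagrangian inclusions]{An elementary proof that Lagrangian inclusions with standard umbrellas are rationally convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafikov and Sukhov proved that a compact Lagrangian surface in $\C^2$ whose singularities are transverse double points and standard open Whitney umbrellas is rationally convex. We give a short self-contained proof that uses only calculus and compactness. For each point off the surface we write down a finite sum of exponentials that vanishes at that point and has no zero on the surface. No $\bar\partial$-equation, modification of the K\"ahler form, or local polynomial convexity is needed.
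\end{abstract}

\maketitle

\section{Introduction}

A compact set $K\subset\C^2$ is \emph{rationally convex} if for every $q\notin K$ some polynomial vanishes at $q$ and has no zero on $K$. Write $z=(z_1,z_2)$, $z_j=x_j+iy_j$, and $\omega_{\rm st}=dx_1\wedge dy_1+dx_2\wedge dy_2$. The \emph{standard open Whitney umbrella} is the map
\[
u:\R^2\to\C^2,\qquad u(t,s)=\bigl(ts+it^2,\ \tfrac23t^3+is\bigr).
\]

\begin{theorem}[Shafikov--Sukhov]
Let $S$ be a compact smooth surface, let $\iota:S\to\C^2$ be a smooth map with $\iota^*\omega_{\rm st}=0$, and put $K=\iota(S)$. Suppose that the only singularities of $\iota$ are transverse double points and standard open Whitney umbrellas. That is, there are disjoint finite sets $D,W\subset K$ such that:
\begin{itemize}
\item[(a)] $\iota$ is an immersion outside $\iota^{-1}(W)$, and each point of $K\setminus D$ has exactly one preimage;
\item[(b)] each $p\in D$ has exactly two preimages, and the two tangent planes at $p$ are transverse;
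\item[(c)] near the preimage of each $p\in W$ there are coordinates $(t,s)$ on $S$ in which $\iota=p+U_p\,u(t,s)$, with $U_p$ a unitary matrix.
\end{itemize}
Then $K$ is rationally convex.
\end{theorem}

The case of one umbrella is the main theorem of \cite{SS15}. Condition (c) includes the variant noted there, since the complex affine maps preserving $\omega_{\rm st}$ are exactly the maps $z\mapsto p+Uz$ with $U$ unitary. Any finite number of umbrellas is allowed in \cite[Proposition~3.1]{SS16}.

\subsection*{Previous results}
Embedded compact Lagrangian submanifolds are rationally convex by work of Duval \cite{D} and Duval--Sibony \cite{DS}. Gayet \cite{G} allowed transverse double points. Duval and Gayet \cite{DG} shortened his argument and allowed quadratic self-tangencies. The proofs in \cite{DS,G,DG} work for any K\"ahler form on $\C^n$ and rely on H\"ormander's $L^2$ estimates for $\bar\partial$.

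For surfaces with umbrellas, the only earlier proof we know is that of \cite{SS15,SS16}. It has five ingredients:
\begin{enumerate}
\item a modification of $\omega_{\rm st}$ that vanishes near the singular points and keeps the surface Lagrangian, taken from \cite{G} at the double points;
\item a perturbation of its potential that makes the periods rational;
\item an almost holomorphic extension from the surface \cite{HW};
\item local polynomial convexity at umbrellas and at double points, and a plurisubharmonic defining function obtained from it \cite{SS11,SS13};
\item a rational convexity criterion from \cite{DS,G}, which rests on the $L^2$ estimates.
\end{enumerate}

\subsection*{What is new}
The statement is not new; the proof is. It uses none of (1)--(5), and it quotes no result on rational or polynomial convexity, not even the embedded case. Its only input from complex analysis is that the Taylor series of an entire function converges uniformly on compact sets.

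We cover $K$ by balls of three sizes: a fixed size at the umbrellas, size $k^{-2/5}$ at ordinary points, and a constant multiple of $k^{-2/5}$ at the double points. To each ball we attach the exponential of a polynomial of degree at most two. Measured against $e^{k|z|^2}$, it has modulus at least $1$ on the ball and is negligible outside the ball of three times the radius. At each point of $K$, the terms that are not negligible have nearly the same argument. So their sum has no zero on $K$.

\subsection*{Sources of the ideas}
Auroux, Gayet and Mohsen \cite{AGM}, building on Donaldson \cite{Do}, summed peak sections with aligned arguments over a net in an embedded isotropic submanifold. Pascaleff and Tonkonog \cite[Theorem~3.3]{PT} extended that symplectic construction to clean intersections by adding terms along the intersection. Adding one dominant term with the right argument at a singular point is a device of \cite[\S3]{DG}, where it follows a perturbation of the K\"ahler form and precedes a $\bar\partial$-correction. Our last step, the subtraction of a function peaking at $q$, is as in \cite{DS} and \cite[\S1]{DG}. The identity \eqref{umb0} was observed in \cite{SS15}; we recompute it in one line.

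\section{Notation and two computations}

Let $\ip za=z_1\bar a_1+z_2\bar a_2$, and let $B(a,r)$ denote the open Euclidean ball. For $a\in\C^2$ put
\begin{gather*}
\lambda=2\im\ip{dz}{z}=2\sum_j(x_j\,dy_j-y_j\,dx_j),\\
\lambda_a=2\im\ip{dz}{z-a}=\lambda-d\bigl(2\im\ip za\bigr).
\end{gather*}
Since $d\lambda=4\omega_{\rm st}$, the form $\iota^*\lambda$ is closed.

Cover $S$ by the interiors of finitely many closed coordinate discs $\Delta_j$. (If $S$ has boundary, use half-discs there.) Let $d_S$ be a Riemannian distance on $S$, truncated at $1$. On each $\Delta_j$ it is comparable to the coordinate distance.

For $a,z\in K$, a \emph{short path from $a$ to $z$} is a smooth path $\gamma$ in $S$ that lies in a single $\Delta_j$ and runs from some preimage of $a$ to some preimage of $z$. We write $\int_\gamma\lambda$ for $\int_\gamma\iota^*\lambda$, and likewise for $\lambda_a$. As $\ip aa$ is real, such a path satisfies
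\begin{equation}\label{shift}
\int_\gamma\lambda=\int_\gamma\lambda_a+2\im\ip za .
\end{equation}

\subsection*{Segments}
Let $\xi,\eta\in\Delta_j$ and $a=\iota(\xi)$. If $\gamma$ is the coordinate segment from $\xi$ to $\eta$, then
\begin{equation}\label{cubic}
\Bigl|\int_\gamma\lambda_a\Bigr|\le C_0\,d_S(\xi,\eta)^3,
\end{equation}
with $C_0$ independent of $\xi,\eta,j$. Indeed, put $h=\eta-\xi$ and $c(t)=\iota(\xi+th)$ for $0\le t\le1$. Then $c'=O(|h|)$ and $c''=O(|h|^2)$, so $c(t)-a=tc'(t)+O(|h|^2)$. Since $\ip{c'}{c'}$ is real, the integrand $2\im\ip{c'}{c-a}$ is $O(|h|^3)$.

\subsection*{Umbrellas}
We have
\begin{equation}\label{umb0}
\begin{aligned}
u^*\lambda&=2\bigl[ts\,d(t^2)-t^2\,d(ts)+\tfrac23t^3\,ds-s\,d(\tfrac23t^3)\bigr]\\
&=-d\bigl(\tfrac23t^3s\bigr)=u^*d\im\bigl(-\tfrac12z_2^2\bigr).
\end{aligned}
\end{equation}
For $p\in W$ define $H_p(z)=-\frac12\zeta_2^2$, where $\zeta=U_p^{-1}(z-p)$. Since $U_p$ is unitary, $\lambda_p=2\im\ip{d\zeta}{\zeta}$. Hence (c) and \eqref{umb0} give
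\begin{equation}\label{umb}
\iota^*\lambda_p=\iota^*d\im H_p\quad\text{on }V_p,
\end{equation}
where $V_p$ is a connected open neighbourhood of $\iota^{-1}(p)$, which we take inside one $\Delta_j$. For $a\in K\setminus W$ define $H_a=0$. In all cases $H_a$ is a holomorphic polynomial and
\begin{equation}\label{H}
|H_a(z)|\le\tfrac12|z-a|^2\qquad(a\in K,\ z\in\C^2).
\end{equation}

\section{Phases and balls}

The first lemma supplies a substitute for a primitive of $\lambda$ on $K$. The function $\theta$ in it need not be continuous.

\begin{lemma}\label{phase}
There are a function $\theta:K\to\R$ and infinitely many positive integers $k$ such that, for all $a,z\in K$ and every short path $\gamma$ from $a$ to $z$, the number
\[
k\Bigl(\theta(a)-\theta(z)+\int_\gamma\lambda\Bigr)
\]
lies within $\frac12$ of $2\pi\Z$.
\end{lemma}

\begin{proof}
Choose a primitive $\theta_j$ of $\iota^*\lambda$ on a neighbourhood of each $\Delta_j$. The set
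\[
T=\{\theta_i(\xi)-\theta_j(\eta):\ \xi\in\Delta_i,\ \eta\in\Delta_j,\ \iota(\xi)=\iota(\eta)\},
\]
where $i,j$ run over all indices, is finite. Indeed, only finitely many pairs with $\xi\ne\eta$ occur, and $\theta_i-\theta_j$ is locally constant on the compact set $\Delta_i\cap\Delta_j$.

There are infinitely many positive integers $k$ such that $k\tau$ is within $\frac14$ of $2\pi\Z$ for every $\tau\in T$. This is Dirichlet's approximation argument: the sequence $(m\tau)_{\tau\in T}$, $m=1,2,\dots$, has a convergent subsequence in the torus $(\R/2\pi\Z)^T$, and we take for $k$ differences of large indices of that subsequence.

For each $z\in K$ choose $i$ and $\xi\in\Delta_i$ with $\iota(\xi)=z$, and put $\theta(z)=\theta_i(\xi)$. If a short path $\gamma$ from $a$ to $z$ runs in $\Delta_j$ from $\xi$ to $\eta$, then
\[
\theta(a)-\theta(z)+\int_\gamma\lambda
=\bigl(\theta(a)-\theta_j(\xi)\bigr)-\bigl(\theta(z)-\theta_j(\eta)\bigr).
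\]
This is a difference of two elements of $T$.
\end{proof}

\begin{lemma}\label{balls}
Fix $\e>0$ so small that $\iota^{-1}(B(p,3\e))\subset V_p$ for all $p\in W$. There is a constant $C$ such that, for every sufficiently small $\rho>0$, there are a set $A\subset K$ of at most $C\rho^{-4}$ points and radii $r_a\in[\rho,\e]$, $a\in A$, with the following properties.
\begin{itemize}
\item[(i)] The balls $B(a,r_a)$, $a\in A$, cover $K$.
\item[(ii)] If $a\in A$ and $z\in K\cap B(a,3r_a)$, then some short path $\gamma$ from $a$ to $z$ satisfies
\[
\Bigl|\im H_a(z)-\int_\gamma\lambda_a\Bigr|\le C\rho^3 .
\]
\end{itemize}
\end{lemma}

Every small $\e$ satisfies the hypothesis, because $\iota(S\setminus V_p)$ is compact and does not contain $p$.

\begin{proof}
Let $K_0=K\setminus\bigcup_{p\in W}B(p,\e)$. We claim that there is $L\ge1$ such that, for all $\eta\in S$,
\begin{align}
d_S\bigl(\eta,\iota^{-1}(p)\bigr)&\le L\,|\iota(\eta)-p|
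 &&\text{if } p\in D,\label{L1}\\
\min\bigl\{d_S(\xi,\eta),\ \dist(\iota(\xi),D)\bigr\}&\le L\,|\iota(\xi)-\iota(\eta)|
 &&\text{if }\iota(\xi)\in K_0,\label{L2}
\end{align}
where the distance to the empty set is $+\infty$. By compactness it suffices to check these inequalities locally. The left sides are bounded, so we need only look near zeros of the right sides.

Inequality \eqref{L1} holds there because $\iota$ is an immersion at both preimages of $p$. Inequality \eqref{L2} holds near a diagonal pair $(\xi_0,\xi_0)$ with $\iota(\xi_0)\in K_0$ because $\iota$ is an immersion at $\xi_0$. It remains to consider a pair $\xi_0\ne\eta_0$ with $\iota(\xi_0)=\iota(\eta_0)=p\in D$. By transversality, the map $(\xi,\eta)\mapsto\iota(\xi)-\iota(\eta)$ has injective differential at $(\xi_0,\eta_0)$. So near this pair $d_S(\xi,\xi_0)$, and hence $|\iota(\xi)-p|$, is at most a constant times $|\iota(\xi)-\iota(\eta)|$. This proves the claim.

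Let $\rho\le\e/(3L)$. Let $N$ be a maximal subset of $K_0\setminus\bigcup_{p\in D}B(p,3L\rho)$ whose points are at mutual distance at least $\rho$. Put
\[
A=W\cup D\cup N,\qquad
r_a=\begin{cases}\e,&a\in W,\\ 3L\rho,&a\in D,\\ \rho,&a\in N.\end{cases}
\]
The balls $B(a,\rho/2)$, $a\in N$, are disjoint and lie in a fixed bounded subset of $\R^4$, so $\#A=O(\rho^{-4})$. Maximality of $N$ gives (i).

To prove (ii), let $z=\iota(\eta)\in B(a,3r_a)$.
\begin{itemize}
\item If $a\in W$, then $\eta\in V_a$. Join $\iota^{-1}(a)$ to $\eta$ by a path $\gamma$ in $V_a$. By \eqref{umb}, $\int_\gamma\lambda_a=\im H_a(z)$ exactly.
\item If $a\in D$, then by \eqref{L1} some preimage $\xi$ of $a$ has $d_S(\xi,\eta)<9L^2\rho$.
\item If $a=\iota(\xi)\in N$, then $L|a-z|<3L\rho\le\dist(a,D)$. So \eqref{L2} forces $d_S(\xi,\eta)<3L\rho$.
\end{itemize}
In the last two cases $H_a=0$ and $d_S(\xi,\eta)<9L^2\rho$. Once $9L^2\rho$ is smaller than a Lebesgue number of our cover of $S$, the points $\xi$ and $\eta$ lie in a common $\Delta_j$. By \eqref{cubic}, the segment joining them satisfies (ii).
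\end{proof}

\section{Proof of the theorem}

Let $q\notin K$. Fix $\e$ as in Lemma~\ref{balls}, with $3\e<\dist(q,K)$. Take $\theta$ and a large integer $k$ from Lemma~\ref{phase}, and apply Lemma~\ref{balls} with $\rho=k^{-2/5}$. Then $k\rho^3=k^{-1/5}$ and $k\rho^2=k^{1/5}$. Since $C$ does not depend on $k$, we can choose $k$ so large that
\begin{equation}\label{large}
Ck\rho^3\le\tfrac12,\qquad
\#A\cdot e^{-k\rho^2}\le Ck^{8/5}e^{-k^{1/5}}\le\tfrac18 .
\end{equation}
Define entire functions
\[
f_a(z)=\exp\Bigl(k\bigl[\,2\ip za-|a|^2+H_a(z)+2r_a^2+i\theta(a)\bigr]\Bigr),
\qquad F=\sum_{a\in A}f_a .
\]

\subsection*{Moduli}
We have
\[
|f_a(z)|\,e^{-k|z|^2}=\exp\Bigl(k\bigl[\,2r_a^2-|z-a|^2+\re H_a(z)\bigr]\Bigr).
\]
By \eqref{H}, the bracket lies between $2r_a^2-\frac32|z-a|^2$ and $2r_a^2-\frac12|z-a|^2$. Since $r_a\ge\rho$, it follows that
\begin{align}
|f_a(z)|\,e^{-k|z|^2}&\ge1 &&\text{if }|z-a|<r_a,\label{in}\\
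|f_a(z)|\,e^{-k|z|^2}&\le e^{-k\rho^2} &&\text{if }|z-a|\ge3r_a.\label{out}
\end{align}
Every $a\in A$ has $|q-a|>3\e\ge3r_a$. So \eqref{out} and \eqref{large} give
\begin{equation}\label{atq}
|F(q)|\le\tfrac18\,e^{k|q|^2}.
\end{equation}

\subsection*{Arguments}
Fix $z\in K$ and consider the complex numbers
\[
g_a=f_a(z)\,e^{-k|z|^2-ik\theta(z)},\qquad a\in A .
\]
Suppose that $|z-a|<3r_a$, and let $\gamma$ be the path given by Lemma~\ref{balls}(ii). By \eqref{shift}, an argument of $g_a$ is
\begin{multline*}
k\bigl[\,2\im\ip za+\im H_a(z)+\theta(a)-\theta(z)\bigr]\\
=k\Bigl(\im H_a(z)-\int_\gamma\lambda_a\Bigr)
+k\Bigl(\theta(a)-\theta(z)+\int_\gamma\lambda\Bigr).
\end{multline*}
The first term on the right has absolute value at most $Ck\rho^3\le\frac12$. The second is within $\frac12$ of $2\pi\Z$, by Lemma~\ref{phase}. Hence $\re g_a\ge|g_a|\cos1\ge\frac12|g_a|$.

Thus all the $g_a$ with $|z-a|<3r_a$ have positive real part. By Lemma~\ref{balls}(i) and \eqref{in}, one of them has real part at least $\frac12$. By \eqref{out} and \eqref{large}, the moduli of the remaining $g_a$ add up to at most $\frac18$. Therefore
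\begin{equation}\label{onK}
|F(z)|\,e^{-k|z|^2}\ \ge\ \re\sum_{a\in A}g_a\ \ge\ \tfrac38\qquad(z\in K).
\end{equation}

\subsection*{Conclusion}
The entire function
\[
G(z)=F(z)-F(q)\,e^{2k\ip{z-q}{q}}
\]
vanishes at $q$. Since $2\re\ip{z-q}{q}=|z|^2-|q|^2-|z-q|^2$, estimate \eqref{atq} shows that the subtracted term has modulus at most $\frac18e^{k|z|^2}$. Together with \eqref{onK}, this gives
\[
|G(z)|\ge\tfrac14e^{k|z|^2}\ge\tfrac14\qquad(z\in K).
\]
The Taylor polynomials of $G$ centred at $q$ all vanish at $q$, and they converge to $G$ uniformly on $K$. So one of them has no zero on $K$. Hence $K$ is rationally convex. \qed

\begin{remark}
The umbrellas entered only through \eqref{umb} and \eqref{H}. The dimensions entered only through the bound on $\#A$, and any polynomial bound in $1/\rho$ suffices for \eqref{large}. So the same proof applies to a smooth map $\iota$ from a compact manifold to $\C^n$ with $\iota^*\omega_{\rm st}=0$ that satisfies (a), provided that:
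\begin{itemize}
\item in (b), ``transverse'' means that the two tangent spaces meet only in $0$;
\item in place of (c), each $p\in W$ has a holomorphic polynomial $H_p$ satisfying \eqref{umb} and \eqref{H}.
\end{itemize}
The explicit formulas do depend on the form being $\omega_{\rm st}$. Like the theorem of \cite{SS15}, our result makes no claim about other K\"ahler forms, or about images of the standard umbrella under arbitrary local symplectomorphisms.
\end{remark}

\end{document}
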